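\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pol}{\mathscr{P}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\eps}{\varepsilon}
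\DeclareMathOperator{\spc}{sp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title[Spectrum-shrinking maps in infinite dimensions]{Spectrum-shrinking maps on infinite-dimensional power-associative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gogi\'c classified the continuous spectrum-shrinking maps between finite-dimensional complex power-associative algebras by a product formula for generic minimal polynomials, and reduced their existence to a linear Diophantine system. We remove the assumption that the source is finite-dimensional. The product formula, the existence criterion and a criterion for spectrum preservation hold in three settings: for maps on an arbitrary algebraic power-associative algebra that are continuous along complex lines; for continuous maps on a Jordan-admissible Banach algebra having a dense subspace of elements with countable spectrum; and for holomorphic maps on every Jordan-admissible Banach algebra. The factors in the formula come from the simple Jordan quotients of finite rank, which now include infinite-dimensional spin factors. We then show that for continuous maps on general Banach algebras even the existence criterion is false. There is a unital associative Banach algebra that has no unital representation of odd dimension, but admits a continuous spectrum-shrinking map into $M_m(\mathbb C)$ for every $m\ge2$.
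\end{abstract}

\maketitle

\section{Introduction}

Many preserver theorems recover algebraic structure from information about spectra. A map $\phi:\A\to\B$ between complex algebras is \emph{spectrum-shrinking} if
\begin{equation}\label{eq:shrinking}
 \spc_\B(\phi(x))\subseteq\spc_\A(x),\qquad x\in\A,
\end{equation}
and \emph{spectrum-preserving} if the two sets always coincide. The linear theory goes back to the Gleason--Kahane--\.Zelazko theorem~\cite{Gleason1967,KahaneZelazko1968,Zelazko1968}, by which the linear spectrum-shrinking functionals on a unital Banach algebra are its characters, and to the questions of Kaplansky~\cite{Kaplansky1970}. Aupetit~\cite{Aupetit1979} proved that a linear spectrum-shrinking map of a unital Banach algebra onto $M_m(\C)$, if unital, is a Jordan homomorphism. Christensen~\cite{Christensen1997} treated continuous unital linear maps into $M_m(\C)$ that need not be surjective, and showed that spectrum shrinking then forces a proper closed ideal of finite codimension.

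For finite-dimensional algebras, continuity can replace linearity. Chirvasitu, Gogi\'c and Toma\v{s}evi\'c~\cite{CGT2026} showed that a continuous spectrum-shrinking map $M_n(\C)\to M_m(\C)$ exists only when $n$ divides $m$, and that it raises characteristic polynomials to the power $m/n$. Gogi\'c and Toma\v{s}evi\'c~\cite{GT2025} found the existence criterion for all unital finite-dimensional associative algebras. The most general result is due to Gogi\'c~\cite[Theorem~3.1]{Gogic2026} and concerns finite-dimensional power-associative algebras. The generic minimal polynomials of the simple Jordan quotients of $\A$ and $\B$ are called the \emph{source factors} and \emph{target factors}. Apart from an obvious obstruction involving identities, a continuous map $\phi$ is spectrum-shrinking exactly when each target factor at $\phi(x)$ is a fixed monomial in the source factors at $x$. Such maps exist exactly when the resulting linear equations for the degrees have a solution in nonnegative integers.

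The proof in~\cite{Gogic2026} starts from the structure theory of Albert~\cite{Albert1950} and Kokoris~\cite{Kokoris1956}, which expresses the spectrum of every element through finitely many source factors. In infinite dimensions there may be infinitely many simple quotients of finite rank, or none, and they need not determine the spectrum. An algebraic algebra need not even be a union of finite-dimensional subalgebras. Our main result, Theorem~\ref{thm:main}, shows that the classification nevertheless survives. The target remains finite-dimensional, and the pair $(\A,\phi)$ may be of any of the following kinds.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item $\A$ is an algebraic power-associative algebra of any dimension, and $\phi$ is continuous on every complex affine line.
\item $\A$ is a Jordan-admissible Banach algebra with a dense linear subspace all of whose elements have countable spectrum, and $\phi$ is norm-continuous.
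\item $\A$ is any Jordan-admissible Banach algebra, and $\phi$ is holomorphic on every complex affine line.
\end{enumerate}
Case~(A) consists of all algebras for which the definition of the spectrum in~\cite{Gogic2026} makes sense. It contains~\cite[Theorem~3.1]{Gogic2026}, with a weaker continuity assumption. Case~(B) includes all AF $C^*$-algebras, the compact operators on any Banach space and the group algebras of compact groups. Case~(C) is a nonlinear and nonassociative relative of the theorems of Aupetit and Christensen.

The natural remaining question is whether continuity suffices on \emph{every} Banach algebra. The product formula already fails for $C[0,1]$ (Example~\ref{ex:interval}), but that example leaves the existence criterion intact. In the associative case the criterion would say that a continuous spectrum-shrinking map $\A\to M_m(\C)$ exists only if $\A$ has a unital representation of dimension $m$. Our second result, Theorem~\ref{thm:counter}, disproves this. We construct a unital Banach algebra all of whose source factors have degree $2$, together with a continuous spectrum-shrinking map into $M_3(\C)$.

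The proof of Theorem~\ref{thm:main} builds the simple quotients from the map. We first show that the target factors of $\phi(x)$ are polynomial in $x$. The exponential argument behind the Gleason--Kahane--\.Zelazko theorem then shows that the sum of the roots is a linear functional whose values on powers are the power sums of the roots. Functionals of this kind are known in associative algebra as pseudocharacters~\cite{Taylor1991} or Frobenius homomorphisms~\cite{BuchstaberRees2002}. The main step is to prove that the functional vanishes on associators. In case~(A) we do this by transporting a Peirce subalgebra along a formal family of idempotents, using the differential equation familiar from perturbation theory~\cite[Chapter~II, \S\,4]{Kato1966}. This replaces Kokoris's theorem. The rest follows the trace form method of Albert~\cite{Albert1949}; for related results on algebras with a generic norm, see McCrimmon~\cite{McCrimmon1967}. The counterexample combines an algebra bundle with nonzero Dixmier--Douady class, Cartan's theorem on sums of zero-free holomorphic functions~\cite{Cartan1928}, and a partition of unity.

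Section~\ref{sec:prelim} fixes the notation and states the results that we quote. Section~\ref{sec:main} contains the main theorem and its proof, and Section~\ref{sec:counter} contains the counterexample. Section~\ref{sec:consequences} gives consequences and examples and records what remains open.

\section{Preliminaries}\label{sec:prelim}

All algebras are complex and power-associative. We write $\N_0$ for the nonnegative integers, $\Pol_m$ for the affine space of monic polynomials of degree $m$ in $t$, and $Z(Q)$ for the zero set of a polynomial $Q$.

A function on a complex vector space is \emph{polynomial} if, for some $d$, its restriction to every finite-dimensional subspace is a polynomial of degree at most $d$. By interpolation in each variable, it is enough to check this on complex affine lines. Maps into finite-dimensional spaces are treated coordinatewise. A polynomial function on a Banach space is continuous if it is bounded on the unit ball.

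\subsection{Spectra}\label{subsec:spectra}

Let $\A^1$ be $\A$ if $\A$ is unital, and its unitization otherwise. Let $\A^+$ be $\A$ with the product $x\circ y:=\frac12(xy+yx)$, and put
\[
 \A^\sharp:=(\A^1)^+.
\]
This is a unital commutative power-associative algebra with the same powers as $\A^1$. In a commutative algebra we denote the product by juxtaposition and multiplication by $x$ by $L_x$.

The algebra $\A$ is \emph{algebraic} if every $x\in\A^1$ is annihilated by a nonzero polynomial. Then $\spc(x)$ is the zero set of the minimal polynomial $\mu_x$. The finite-dimensional associative algebra $\C[x]$ contains the \emph{spectral idempotents} $e_\lambda$, $\lambda\in\spc(x)$. They are pairwise orthogonal, their sum is $1$, and each $(x-\lambda1)e_\lambda$ is nilpotent.

We call $\A$ a \emph{Jordan-admissible Banach algebra} if it is a Banach space with a continuous product and $\A^+$ is a Jordan algebra. Associative, alternative and Jordan Banach algebras are examples. Then $\A^\sharp$ is a Jordan--Banach algebra, whose norm we take to be submultiplicative, and $\spc(x)$ is the set of $\lambda\in\C$ for which $U_{\lambda1-x}$ is not bijective on $\A^\sharp$. Here $U_y:=2L_y^2-L_{y^2}$. This agrees with the usual spectrum in the associative case, and with the previous definition on algebraic elements. The spectrum is nonempty and compact, and the spectral radius satisfies $r(x)\le\|x\|$; see~\cite[\S\,4.1]{CabreraRodriguez2014}.

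In both classes the spectral mapping theorem holds for polynomials, unital homomorphisms shrink spectra, and $0\in\spc(x)$ for all $x\in\A$ if $\A$ is nonunital.

\subsection{Source and target factors}\label{subsec:factors}

By a \emph{simple Jordan algebra of finite rank} we mean either a finite-dimensional simple Jordan algebra or a spin factor $\C1\oplus V$. In the latter case $V$ is a vector space of any dimension at least $2$ with a nondegenerate symmetric bilinear form $b$, and $uv=b(u,v)1$ for $u,v\in V$.

Such an algebra $\J$ is unital and algebraic, and its center is $\C1$. If $n$ is its rank, that is, the largest degree of a minimal polynomial, then its generic minimal polynomial~\cite{Jacobson1963} is a polynomial map $\chi_\J:\J\to\Pol_n$ such that $\chi_\J(x;\cdot)$ annihilates $x$ and has zero set $\spc(x)$. For a spin factor, $n=2$ and $\chi_\J(\alpha1+v;t)=(t-\alpha)^2-b(v,v)$.

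Let $\A$ belong to one of the two classes above. Let $(\M_j)_{j\in I}$ list, without repetition, all ideals of $\A^\sharp$ for which $\J_j:=\A^\sharp/\M_j$ is a simple Jordan algebra of finite rank. Denote the rank by $n_j$ and the quotient map by $\pi_j$. The \emph{source factors} are
\[
 P_j(x;t):=\chi_{\J_j}(\pi_j(x);t),\qquad x\in\A^\sharp,\quad j\in I.
\]
They are polynomial in $x$ and satisfy
\begin{equation}\label{eq:roots}
 Z(P_j(x;\cdot))\subseteq\spc(x).
\end{equation}
In the Banach case they are therefore continuous. The set $I$ may be empty or infinite. If $\A$ is nonunital, we reserve the index $0$ for $\M_0:=\A$, so that $n_0=1$ and $P_0(x;t)=t$ for $x\in\A$. For finite-dimensional $\A$ we recover the source factors of~\cite{Gogic2026}. By the Chinese remainder theorem, $\A^\sharp\to\bigoplus_{j\in S}\J_j$ is surjective for every finite $S\subseteq I$.

Throughout, $\B$ is finite-dimensional. The quotient of $\B^+$ by its nilradical is a direct sum of simple Jordan algebras $\K_1,\dots,\K_q$, of ranks $m_1,\dots,m_q$. The \emph{target factor} $T_k(y;\cdot)\in\Pol_{m_k}$ is the generic minimal polynomial of the image of $y\in\B$ in $\K_k$. For $\B=M_m(\C)$ it is the characteristic polynomial. We use two facts about the target.

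\begin{proposition}[{\cite[Lemma~2.3 and Proposition~3.2]{Gogic2026}}]\label{prop:target}
For $y\in\B$, the spectrum of $y$ is $\bigcup_kZ(T_k(y;\cdot))$, with $0$ adjoined if $\B$ is nonunital. There is a polynomial map $\Gamma:\prod_k\Pol_{m_k}\to\B$ such that $T_k(\Gamma(Q_1,\dots,Q_q);\cdot)=Q_k$ for all $k$.
\end{proposition}

\subsection{Peirce decompositions}\label{subsec:peirce}

Let $e$ be an idempotent in a commutative power-associative algebra $\D$ of any dimension. By a theorem of Albert~\cite{Albert1948}, $\D$ is the direct sum of the eigenspaces $\D_\lambda=\D_\lambda(e)$ of $L_e$ for $\lambda=1,\frac12,0$, and
\begin{equation}\label{eq:peirce}
 \D_1\D_1\subseteq\D_1,\qquad \D_1\D_0=\{0\},\qquad \D_1\D_{1/2}\subseteq\D_{1/2}+\D_0.
\end{equation}
We write $y=y_1+y_{1/2}+y_0$ accordingly. For Jordan algebras we also use the Peirce decomposition with respect to several orthogonal idempotents, and the classification of reduced simple algebras in the following form; see~\cite[Chapters~III--V]{Jacobson1968} or~\cite[Part~II]{McCrimmon2004}.

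\begin{theorem}\label{thm:reduced}
Let $\J$ be a simple unital complex Jordan algebra whose identity is a sum of orthogonal idempotents $e_1,\dots,e_n$ with $\J_1(e_i)=\C e_i$. Then $\J$ is $\C$, a spin factor, or an algebra of Hermitian $n\times n$ matrices over a composition algebra. In particular, $\J$ has finite rank.
\end{theorem}

Each simple Jordan algebra $\J$ of finite rank $n$ contains an idempotent $e$ with
\begin{equation}\label{eq:primitive}
 \J_1(e)=\C e,\qquad \chi_\J(e;t)=(t-1)t^{n-1}.
\end{equation}
Take a diagonal matrix unit, or $\frac12(1+v)$ with $b(v,v)=1$ in a spin factor.

\subsection{Countable spectra}\label{subsec:countable}

The following statement is needed only in case~(B).

\begin{theorem}\label{thm:countable}
Let $W$ be an entire function with values in the bounded operators on a Banach space, and suppose that $\spc W(z)$ is countable for every $z\in\C$. Then there are a countable set $C\subseteq\C$ and countably many holomorphic functions $h_\nu$ on open disks $D_\nu$ such that
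\[
 \spc W(z)\subseteq\{h_\nu(z):z\in D_\nu\},\qquad z\in\C\setminus C.
\]
\end{theorem}

This is the structure theorem for countable analytic multifunctions, due to Oka, Nishino~\cite{Nishino1962}, and Aupetit and Zem\'anek~\cite{AupetitZemanek1983}; see~\cite[Chapter~VII, \S\S\,1--2]{Aupetit1991}. It is usually phrased as follows. Deleting from the graph of $z\mapsto\spc W(z)$ the points near which the fibers are finite leaves an analytic multifunction or the empty set, and transfinite iteration reaches the empty set at a countable ordinal. Near each deleted point the multifunction at that stage is finite, so off a discrete set it is locally given by holomorphic functions. Countably many such neighborhoods suffice at each stage.

\section{Main result}\label{sec:main}

A map from $\A$ into a finite-dimensional space is called \emph{admissible} if it satisfies one of the conditions (A), (B), (C) of the introduction. Put
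\[
 \mathcal R:=\bigcap_{j\in I}\M_j\subseteq\A^\sharp,
\]
with $\mathcal R:=\A^\sharp$ if $I$ is empty.

\begin{theorem}\label{thm:main}
Let $\A$ be an algebraic power-associative algebra or a Jordan-admissible Banach algebra, of any dimension, and let $\B$ be a finite-dimensional power-associative algebra.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\A$ is unital and $\B$ is not, no map $\A\to\B$ is spectrum-shrinking.

\item In all other cases, an admissible map $\phi:\A\to\B$ is spectrum-shrinking if and only if there are $\ell_j^k\in\N_0$, only finitely many of them nonzero, such that
\begin{equation}\label{eq:product}
 T_k(\phi(x);t)=\prod_{j\in I}P_j(x;t)^{\ell_j^k},\qquad x\in\A,\quad 1\le k\le q.
\end{equation}
The exponents are unique and satisfy
\begin{equation}\label{eq:diophantine}
 \sum_{j\in I}n_j\ell_j^k=m_k,\qquad 1\le k\le q.
\end{equation}
Every solution of~\eqref{eq:diophantine} in $\N_0$ arises from a polynomial spectrum-shrinking map, which is continuous in the Banach case. Thus an admissible spectrum-shrinking map exists if and only if~\eqref{eq:diophantine} is solvable in $\N_0$.

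\item A map as in~\textup{(b)} is spectrum-preserving if and only if every element of $\mathcal R$ has spectrum $\{0\}$ and $\sum_k\ell_j^k>0$ for every $j\in I$, the index $j=0$ being exempt when $\B$ is nonunital. In that case $I$ is finite.
\end{enumerate}
\end{theorem}

If $\A$ is finite-dimensional, then $\mathcal R$ is the nilradical of $\A^+$. The first condition in~(c) is then automatic, and we obtain~\cite[Theorem~3.1]{Gogic2026}.

\subsection{Polynomial dependence}\label{subsec:polynomial}

In this subsection and the next, we fix an admissible map $F:\A\to\Pol_m$, $m\ge1$, such that
\begin{equation}\label{eq:F}
 Z(F(x))\subseteq\spc(x),\qquad x\in\A.
\end{equation}
We write $F(x;t)=\sum_{k=0}^m(-1)^ka_k(x)t^{m-k}$, so that
\begin{equation}\label{eq:growth}
 |a_k(x)|\le\binom mk r(x)^k.
\end{equation}

\begin{lemma}\label{lem:polynomial}
Each $a_k$ is a homogeneous polynomial function of degree $k$.
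\end{lemma}

\begin{proof}
\emph{Step~1: a criterion for holomorphy.}
Let $G:\C\to\Pol_m$ be continuous. Suppose that there are $C$, $h_\nu$ and $D_\nu$ as in Theorem~\ref{thm:countable} such that, for $z\notin C$, every root of $G(z)$ is one of the values $h_\nu(z)$. We claim that $G$ is entire. (For a much stronger result of this type, see Shcherbina~\cite{Shcherbina2005}.)

Let $E$ be the set of points near which $G$ is not holomorphic. It is closed, and it has no isolated points because $G$ is continuous. Suppose that $E\ne\emptyset$. Consider the products $H=\prod_{i=1}^m(t-h_{\nu_i})$ and the closed disks $\Delta\subseteq\bigcap_iD_{\nu_i}$ with rational center and radius. The countably many closed sets $\{z\in\Delta:G(z)=H(z)\}$, together with the points of $C$, cover $E$. By Baire's theorem, one of them has interior in $E$, and it cannot be a point. Hence there are an open disk $U$ meeting $E$ and a holomorphic $H:U\to\Pol_m$ with $G=H$ on $E\cap U$. Each coefficient of $G-H$ is continuous on $U$ and holomorphic off its zero set. By Rad\'o's theorem, $G$ is holomorphic on $U$, a contradiction.

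\emph{Step~2: case~\textup{(A)}.}
Fix $x,y\in\A$. Since $\C$ is uncountable, there is $d$ such that $\deg\mu_{x+zy}\le d$ for infinitely many $z$. Let $V\subseteq\A^\sharp$ be the finite-dimensional space spanned by the coefficients of the polynomials $z\mapsto(x+zy)^k$, $0\le k<d$. For every $k$, the power $(x+zy)^k$ lies in $V$ for infinitely many $z$, so all its coefficients lie in $V$.

Thus all powers of $X:=ux+zy$ lie in the Noetherian $\C[u,z]$-module $V[u,z]$. Consequently $X^n=\sum_{k=1}^nb_k(u,z)X^{n-k}$ for some $n$ and some $b_k\in\C[u,z]$. Taking homogeneous components, we may assume that $b_k$ is homogeneous of degree $k$. It follows that $\spc(x+zy)$ consists of roots of $t^n-\sum_kb_k(1,z)t^{n-k}$. These roots are $O(1+|z|)$, and outside a finite set they are locally given by holomorphic functions. By Step~1, \eqref{eq:growth} and Liouville's theorem, $z\mapsto a_k(x+zy)$ is a polynomial of degree at most $k$.

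\emph{Step~3: cases~\textup{(B)} and~\textup{(C)}.}
In case~(C) the same conclusion follows at once from~\eqref{eq:growth} and Liouville's theorem. For case~(B), note that $U_{\lambda1-w}=\lambda^2-2\lambda L_w+U_w$. Hence $\spc(w)$ is the spectrum of the operator
\[
 \begin{bmatrix}0&1\\-U_w&2L_w\end{bmatrix}
\]
on $\A^\sharp\oplus\A^\sharp$, which depends polynomially on $w$. If $x$ and $y$ lie in the dense subspace from~(B), then Theorem~\ref{thm:countable} and Step~1 show that $z\mapsto a_k(x+zy)$ is entire. It is therefore a polynomial of degree at most $k$. This property passes to pointwise limits, so by continuity it holds for all $x,y\in\A$.

In each case $a_k$ is polynomial of degree at most $k$. By~\eqref{eq:growth}, $a_k(zx)=O(|z|^k)$ as $z\to0$, which gives homogeneity.
\end{proof}

If $\A$ is nonunital, we extend $F$ to $\A^\sharp$ by $F(x+\alpha1;t):=F(x;t-\alpha)$. The conclusion of Lemma~\ref{lem:polynomial}, as well as~\eqref{eq:F} and~\eqref{eq:growth}, then holds on $\A^\sharp$.

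\subsection{Spectral traces}\label{subsec:traces}

Let $\D$ be a unital commutative power-associative algebra. We call a linear functional $\tau$ on $\D$ a \emph{spectral trace of degree $m$} if for each $x\in\D$ there are $\lambda_1,\dots,\lambda_m\in\C$ with
\begin{equation}\label{eq:powersums}
 \tau(x^k)=\lambda_1^k+\dots+\lambda_m^k,\qquad k\in\N_0.
\end{equation}
By Newton's identities, $F_\tau(x;t):=\prod_i(t-\lambda_i)$ is determined by $\tau$ and is polynomial in $x$.

If a polynomial $p$ annihilates $x$, then $\sum_i\lambda_i^kp(\lambda_i)=0$ for all $k$, and so $p(\lambda_i)=0$ for all $i$ by the Vandermonde determinant. In particular, $\tau$ vanishes on nilpotent elements and takes values in $\{0,\dots,m\}$ on idempotents. If $x$ is algebraic, then $\tau(e_\lambda)$ is the multiplicity of $\lambda$ as a root of $F_\tau(x)$.

We call a linear functional $\tau$ \emph{associative} if $\tau((xy)w)=\tau(x(yw))$ for all $x,y,w\in\D$. In that case $\{x:\tau(x\D)=\{0\}\}$ is an ideal, the \emph{radical} of $\tau$.

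\begin{lemma}\label{lem:trace}
The functional $\tau:=a_1$ is a spectral trace on $\A^\sharp$, and $F_\tau=F$. In the Banach case, $\tau$ is associative.
\end{lemma}

\begin{proof}
If $0\notin\spc(y)$, then the polynomial $t\mapsto F(t1-y;t)$ has no zeros by~\eqref{eq:F}, so it equals $F(-y;0)=a_m(y)$. Applying this to $y+\alpha1$ for large $\alpha$, and using polynomial dependence on $\alpha$, we obtain the same identity for every $y$. Thus, with $N:=a_m$,
\[
 F(x;t)=N(t1-x),\qquad N(1-zx)=F(zx;1)=\prod_{i=1}^m(1-z\lambda_i),
\]
where $\lambda_1,\dots,\lambda_m$ are the roots of $F(x)$. In particular, $N(1)=1$, and $\tau$ is the derivative of $N$ at $1$.

Fix $x$. Let $\mathcal C$ be $\C[x]$ in case~(A), and its closure otherwise. This is a commutative associative Banach algebra, on which $N$ and $\tau$ are continuous by~\eqref{eq:growth}. For $y\in\mathcal C$, the entire function $z\mapsto N(e^{zy})$ has exponential type by~\eqref{eq:growth} and has no zeros by~\eqref{eq:F}. By Hadamard's theorem it equals $e^{z\tau(y)}$. Taking $y=\log(1-zx)$ for small $z$, we find
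\[
 \prod_{i=1}^m(1-z\lambda_i)=\exp\Bigl(-\sum_{k\ge1}\frac{\tau(x^k)}kz^k\Bigr).
\]
This gives~\eqref{eq:powersums} for $k\ge1$, and $\tau(1)=m$ by~\eqref{eq:F}.

In the Banach case, $\delta:=L_yL_w-L_wL_y$ is a bounded derivation of the Jordan algebra $\A^\sharp$, so each $e^{z\delta}$ is an automorphism. Therefore $|\tau(e^{z\delta}x)|\le m\,r(x)$ for all $z\in\C$, and Liouville's theorem gives $\tau(\delta x)=0$. This says that $\tau(y(wx))=\tau(w(yx))$, which is associativity.
\end{proof}

Without the Jordan identity these derivations are not available, and a different argument is needed.

\begin{lemma}\label{lem:transport}
Let $\tau$ be a spectral trace on an algebraic unital commutative power-associative algebra $\D$, and let $e\in\D$ be an idempotent. Then
\[
 \tau(y)=\tau(xy)=0,\qquad x\in\D_1(e),\quad y\in\D_{1/2}(e).
\]
\end{lemma}

\begin{proof}
We work in the algebra $\D[[\eps]]$ of formal power series, which is again commutative and power-associative. We extend $\tau$ coefficientwise, and a prime denotes $d/d\eps$.

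\emph{Step~1: rigidity.}
Suppose that $X\in\D[[\eps]]$ and $p(X)=0$ for some nonzero $p\in\C[t]$. We claim that $\tau(X)$ is constant. Condition~\eqref{eq:powersums} says that $\tau(1)=m$ and that every $\tau(x^k)$ is a universal polynomial in $\tau(x),\dots,\tau(x^m)$. These identities pass to $\D[\eps]$ by evaluation, and then to $\D[[\eps]]$ by truncation. Hence $\tau(X^k)=\sum_{i=1}^m\Lambda_i^k$ for all $k$, where the $\Lambda_i$ lie in an algebraic closure of $\C((\eps))$. The Vandermonde argument gives $p(\Lambda_i)=0$. Thus $\Lambda_i\in\C$, and the claim follows.

\emph{Step~2: a family of idempotents.}
The element $Y:=e+\eps y$ satisfies $Y^2-Y=\eps^2y^2$. Iterating $Y\mapsto3Y^2-2Y^3$ in the associative algebra $\C[Y]$ gives a sequence that converges $\eps$-adically to an idempotent $E\equiv e+\eps y\pmod{\eps^2}$. By Step~1, $\tau(y)=0$. Thus $\tau$ vanishes on $\D_{1/2}(e)$.

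\emph{Step~3: parallel transport.}
The operator $\Pi:=2L_E^2-L_E$ projects $\D[[\eps]]$ onto the Peirce $1$-space of $E$ along the other two. Call $X$ \emph{horizontal} if $\Pi X=X$ and $\Pi X'=0$. By~\eqref{eq:peirce}, the range of $\Pi$ is a subalgebra, and multiplication by its elements preserves $\ker\Pi$. The Leibniz rule therefore shows that the horizontal elements form a $\C$-subalgebra. Differentiating $\Pi X=X$, we see that a horizontal element satisfies
\begin{equation}\label{eq:ode}
 X'=\Pi'X,
\end{equation}
so it is determined by its constant term $X(0)$.

Now let $X$ be the formal solution of~\eqref{eq:ode} with $X(0)=x$. From $\Pi^2=\Pi$ we get $\Pi\Pi'\Pi=0$. Hence $W:=X-\Pi X$ satisfies
\[
 W'=-\Pi\Pi'X=-\Pi\Pi'W,\qquad W(0)=0,
\]
and so $W=0$. Then $\Pi X'=\Pi\Pi'\Pi X=0$, which shows that $X$ is horizontal.

Put $p(t):=t\mu_x(t)$. The element $p(X)$ is horizontal and has constant term $p(x)=0$, so $p(X)=0$. Step~1 gives $\tau(X'(0))=0$, where
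\[
 X'(0)=(2L_yL_e+2L_eL_y-L_y)x=xy+2e(xy).
\]
By~\eqref{eq:peirce}, $e(xy)\in\D_{1/2}(e)$, so $\tau(e(xy))=0$ by Step~2. Hence $\tau(xy)=0$.
\end{proof}

\begin{lemma}\label{lem:associative}
Let $\tau$ and $\D$ be as in Lemma~\ref{lem:transport}. Let $n$ be the largest possible number of pairwise orthogonal idempotents with nonzero trace.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $e$ belong to a finite family of pairwise orthogonal idempotents, $n$ of which have nonzero trace. Put $\gamma:=\tau/\tau(e)$ if $\tau(e)\ne0$, and $\gamma:=0$ otherwise. Then
\[
 \tau(vy)=\gamma(v)\tau(ey),\qquad v\in\D_1(e),\quad y\in\D.
\]
\item The functional $\tau$ is associative.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $1\le n\le m$. For any idempotent $e$, Lemma~\ref{lem:transport} and~\eqref{eq:peirce} give
\begin{equation}\label{eq:corner}
 \tau(ey)=\tau(y_1),\qquad \tau(vy)=\tau(vy_1)=\tau(e(vy)),\qquad v\in\D_1(e),\quad y\in\D.
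\end{equation}

(a) Let $u\in\D_1(e)$, and consider its spectral idempotents in the unital algebra $\D_1(e)$. They add up to $e$ and are orthogonal to the other members of the family. If $\tau(e)=0$, they all have trace zero. Otherwise, exactly one has nonzero trace, by the maximality of $n$. Since $\tau$ vanishes on nilpotents, there is $\mu\in\C$ with $\tau(u)=\mu\tau(e)$ and $\tau(u^2)=\mu^2\tau(e)$. So either $\tau$ vanishes on $\D_1(e)$, or $\tau(e)\ne0$ and $\tau(e)\tau(u^2)=\tau(u)^2$ on $\D_1(e)$. Polarizing in the second case, we obtain $\tau(vu)=\gamma(v)\tau(u)$ for all $u,v\in\D_1(e)$ in both cases. Now take $u=y_1$ and use~\eqref{eq:corner}.

(b) Applying~\eqref{eq:corner} to $e$ and to $1-e$ gives
\begin{equation}\label{eq:move}
 \tau(e(xy))=\tau((ex)y),\qquad x\in\D_1(e)+\D_0(e),\quad y\in\D.
\end{equation}
Each $F_\tau(x)$ has at most $n$ distinct roots. Call $x$ \emph{regular} if it has exactly $n$. Such elements exist: take $\sum_{i=1}^nie_i$, where the $e_i$ are orthogonal idempotents with nonzero trace.

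Let $x$ be regular, with spectral idempotents $e_\lambda$. Part~(a) applies to this family and to the nilpotent elements $(x^k-\lambda^k1)e_\lambda\in\D_1(e_\lambda)$. It gives $\tau((x^ke_\lambda)y)=\lambda^k\tau(e_\lambda y)$ for all $k\ge1$ and $y\in\D$. Therefore
\[
 \tau(x(xy))=\sum_\lambda\lambda\,\tau(e_\lambda(xy))
 \stackrel{\eqref{eq:move}}{=}\sum_\lambda\lambda\,\tau((xe_\lambda)y)
 =\sum_\lambda\lambda^2\tau(e_\lambda y)=\tau(x^2y).
\]
If $x$ is regular and $w\in\D$, then $x+zw$ is regular for small $z$, by continuity of roots. As both sides are polynomial in $z$, the identity $\tau(x(xy))=\tau(x^2y)$ holds on all of $\D$. Its polarization says that each of the three numbers $\tau((xw)y)$, $\tau((wy)x)$ and $\tau((yx)w)$ is the mean of the other two. Hence they are equal.
\end{proof}

\subsection{Multiplicity formula and proof of the main theorem}\label{subsec:proof}

\begin{proposition}\label{prop:multiplicities}
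Let $F:\A\to\Pol_m$ be admissible and satisfy~\eqref{eq:F}. Then $F(x;t)=\prod_{j\in I}P_j(x;t)^{\ell_j}$ for all $x\in\A$, with unique exponents $\ell_j\in\N_0$, only finitely many of which are nonzero.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:trace} and~\ref{lem:associative}, $F=F_\tau$ for an associative spectral trace $\tau$ on $\A^\sharp$. Let $\D$ be the quotient of $\A^\sharp$ by the radical of $\tau$. Then $\tau$ descends to an associative spectral trace on $\D$, the form $(x,y)\mapsto\tau(xy)$ on $\D$ is nondegenerate, and every $L_x$ is symmetric for this form.

\emph{Step~1: $\D$ is an algebraic Jordan algebra.}
Linearizing $x^2x^2=(x^2x)x$ gives
\[
 4L_{x^2}L_x=2L_x^3+L_xL_{x^2}+L_{x^3}.
\]
Subtracting the adjoint identity yields $5(L_{x^2}L_x-L_xL_{x^2})=0$, which is the Jordan identity.

By associativity of $\tau$, the derivative of $x\mapsto\tau(x^k)$ in the direction $y$ is $k\tau(x^{k-1}y)$. Differentiating the formal identity $F_\tau(x;t)=t^m\exp\bigl(-\sum_{k\ge1}\tau(x^k)/(kt^k)\bigr)$, we get
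\[
 \partial_yF_\tau(x;t)=-F_\tau(x;t)\sum_{k\ge0}\tau(x^ky)\,t^{-k-1}.
\]
The left side is a polynomial in $t$. On the right side, the coefficient of $t^{-1}$ is $-\tau(F_\tau(x;x)y)$. By nondegeneracy, $F_\tau(x;x)=0$. Thus $\D$ is algebraic. Moreover, an idempotent $e$ with $\tau(e)=0$ is annihilated by $t^m$, and so is zero.

\emph{Step~2: the simple summands.}
Choose nonzero orthogonal idempotents $e_1,\dots,e_n\in\D$ with $n$ as large as possible. Their sum is $1$. Lemma~\ref{lem:associative}(a) and nondegeneracy give $\D_1(e_i)=\C e_i$. The Peirce spaces $\D_{ik}$ of this family are joint eigenspaces of the symmetric operators $L_{e_i}$, so they are mutually orthogonal. Join distinct indices $i$ and $k$ by an edge if $\D_{ik}\ne\{0\}$. By the Peirce multiplication rules, $\D$ is a direct sum of unital ideals indexed by the components of this graph.

Each of these ideals is simple. Indeed, a nonzero ideal $\mathcal I$ of $\D$ is invariant under the Peirce projections, so it contains some $e_i$ or a nonzero $y\in\D_{ik}$ with $i\ne k$. In the second case choose $y'\in\D_{ik}$ with $\tau(yy')\ne0$. Then $yy'=\alpha e_i+\beta e_k$, and $\alpha\tau(e_i)=\tau((e_iy)y')=\frac12\tau(yy')\ne0$. Likewise $\beta\ne0$, so $e_i,e_k\in\mathcal I$. Since $e_i\in\mathcal I$ implies $\D_{ik}\subseteq\mathcal I$ for all $k$, the ideal $\mathcal I$ contains a whole summand. By Theorem~\ref{thm:reduced}, the summands have finite rank. Hence $\D=\bigoplus_{j\in S}\J_j$ for a finite set $S\subseteq I$.

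\emph{Step~3: the exponents.}
Fix $j\in S$. By Lemmas~\ref{lem:trace} and~\ref{lem:associative}, applied to $\chi_{\J_j}$, there is an associative spectral trace $\tau_j$ on $\J_j$ with $F_{\tau_j}=\chi_{\J_j}$. Choose $e\in\J_j$ as in~\eqref{eq:primitive}, so that $\tau_j(e)=1$, and put $\ell_j:=\tau(e)\in\N_0$.

The functional $\theta:=\tau-\ell_j\tau_j$ on $\J_j$ is associative and vanishes at $e$. It also vanishes on the Peirce $\frac12$-space of $e$, because $\theta(ey)=\theta(e(ey))$. So $e$ lies in the radical of $\theta$, and simplicity gives $\theta=0$. Consequently
\[
 \tau(x^k)=\sum_{j\in S}\ell_j\tau_j(\pi_j(x)^k),\qquad x\in\A^\sharp,\quad k\in\N_0.
\]
Thus the roots of $F(x)$ and of $\prod_{j\in S}P_j(x;\cdot)^{\ell_j}$ have the same power sums, and the two polynomials coincide.

For uniqueness, take any finite set of indices. Choose $x\in\A^\sharp$ whose images in the corresponding $\J_j$ are distinct scalars, translate $x$ into $\A$, and compare multiplicities of roots.
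\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) The spectrum of $1_\A$ is $\{1\}$, while every spectrum in $\B$ contains $0$.

(b) Let $\phi$ be admissible and spectrum-shrinking. Each map $x\mapsto T_k(\phi(x);\cdot)$ is admissible, and it satisfies~\eqref{eq:F} by Proposition~\ref{prop:target}. Proposition~\ref{prop:multiplicities} gives~\eqref{eq:product} with unique exponents, and the degrees give~\eqref{eq:diophantine}.

Conversely, suppose that a map $\phi$ satisfies~\eqref{eq:product}. Let $S$ be the finite set of all $j$ with $\sum_k\ell_j^k>0$. If $\B$ is nonunital, then so is $\A$, and we adjoin $0$ to $S$. By Proposition~\ref{prop:target},
\begin{equation}\label{eq:image}
 \spc_\B(\phi(x))=\bigcup_{j\in S}Z(P_j(x;\cdot)),\qquad x\in\A,
\end{equation}
so $\phi$ is spectrum-shrinking by~\eqref{eq:roots}. Given a solution of~\eqref{eq:diophantine}, the map
\[
 \phi(x):=\Gamma\Bigl(\prod_jP_j(x;\cdot)^{\ell_j^1},\dots,\prod_jP_j(x;\cdot)^{\ell_j^q}\Bigr)
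\]
satisfies~\eqref{eq:product}. It is polynomial, and it is continuous in the Banach case.

(c) By~\eqref{eq:image} and translation by scalars, $\phi$ is spectrum-preserving if and only if
\begin{equation}\label{eq:preserving}
 \spc(x)=\bigcup_{j\in S}Z(P_j(x;\cdot)),\qquad x\in\A^\sharp.
\end{equation}
If~\eqref{eq:preserving} holds, every element of $\bigcap_{j\in S}\M_j$ has spectrum $\{0\}$. For $i\in I\setminus S$, this intersection would contain an element $x$ with $\pi_i(x)=1$, contrary to~\eqref{eq:roots}. Hence $S=I$, and both conditions in~(c) hold.

Conversely, assume these conditions, so that $S=I$. Fix $x$ and put $Q:=\prod_{j\in I}P_j(x;\cdot)$. Then $Q(x)\in\mathcal R$, so $Q(\spc(x))=\spc(Q(x))=\{0\}$. Together with~\eqref{eq:roots}, this proves~\eqref{eq:preserving}.
\end{proof}

\section{Failure of the criterion for general Banach algebras}\label{sec:counter}

We now show that the existence criterion fails if one drops the spectral hypothesis in~(B), or weakens holomorphy to continuity in~(C).

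\begin{theorem}\label{thm:counter}
There is a unital associative Banach algebra $\A$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every source factor of $\A$ has degree $2$. In particular, \eqref{eq:diophantine} has no solution for $\B=M_m(\C)$ with $m$ odd, and $\A$ has no unital representation of odd dimension.
\item For every $m\ge2$ there is a continuous spectrum-shrinking map $\A\to M_m(\C)$.
\end{enumerate}
\end{theorem}

The algebra consists of holomorphic $2\times2$ matrix functions, twisted so that the determinant at a point has a continuous square root $s$ on the invertible elements. We look for a cubic polynomial whose quotient by $s(t1-x)^3$ has positive real part off the spectrum of $x$. This is a convex condition, so it suffices to meet it for each $x$ separately. Cartan's theorem will confine the complement of the spectrum to four small clusters, and a cubic has four coefficients.

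\subsection{The algebra}\label{subsec:algebra}

Let $\X$ be the complex manifold of all pairs $z=(a,b)\in\C^3\times\C^3$ with $\sum_ia_i^2=\sum_ib_i^2=1$. For $R>1$, let $\X_R$ be the open subset on which $\|a\|,\|b\|<R$. It is connected, being a product of two disk bundles over $S^2$. It contains the real submanifolds
\[
 \mathscr S:=S^2\times S^2\qquad\text{and}\qquad\mathscr M:=\{(a,b)\in\mathscr S:b_3=0\}=S^2\times S^1.
\]
The group $G:=\{\pm1\}^2$ acts freely on all these sets by changing the signs of $a$ and $b$. Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. They are Hermitian and unitary, and they anticommute pairwise. We call an $M_2(\C)$-valued function $x$ \emph{equivariant} if
\[
 x(-a,b)=\sigma_3x(a,b)\sigma_3,\qquad x(a,-b)=\sigma_1x(a,b)\sigma_1.
\]
Let $\A_R$ be the Banach algebra of bounded holomorphic equivariant functions on $\X_R$, with the supremum norm. Let $\mathcal C$ be the $C^*$-algebra of continuous equivariant functions on $\mathscr M$, and $\mathcal C^\times$ its group of invertible elements. Fix a point $z_*\in\mathscr M$.

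\begin{lemma}\label{lem:topology}
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a continuous function $s:\mathcal C^\times\to\C\setminus\{0\}$ such that $s(1)=1$, $s(y)^2=\det y(z_*)$ and $s(\lambda y)=\lambda s(y)$ for all $y\in\mathcal C^\times$ and $\lambda\ne0$.
\item For every $x\in\A_R$ there is $z_0\in\mathscr S$ such that $x(z_0)$ has a double eigenvalue.
\item If $x\in\A_R$ and $\det x$ vanishes identically, then $x=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We claim that, for every loop $(y_\theta)_{0\le\theta\le1}$ in $\mathcal C^\times$, the winding number of $\det y_\theta(z_*)$ is even. Suppose that it is odd. After multiplying by $y_0^{-1}$ and taking unitary parts, we may assume that each $y_\theta$ is unitary and $y_0=y_1=1$. Let $d_\theta(z)$ be the continuous square root of $\det y_\theta(z)$ with $d_0=1$. It is $G$-invariant by uniqueness of lifts, and $d_1=-1$ because $\mathscr M$ is connected. Thus $y_\theta/d_\theta$ is a homotopy between the sections $1$ and $-1$ of the $3$-sphere bundle
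\[
 (\mathscr M\times\mathrm{SU}(2))/G\longrightarrow\mathscr M/G
\]
over a closed $3$-manifold.

The section $-1$ is disjoint from the section $1$, so the mod~$2$ self-intersection number of the section $1$ must be zero. However, the Hermitian function
\[
 v(a,b):=a_1\sigma_1+a_2b_2\sigma_2+b_1\sigma_3
\]
is equivariant. On $\mathscr M$ it vanishes only at $a=(0,0,\pm1)$, $b=(0,\pm1,0)$. These points form one $G$-orbit, and the zeros are nondegenerate, as one sees in the local coordinates $a_1,a_2,b_1$. For small $\eta>0$, the section $e^{i\eta v}$ therefore meets the section $1$ transversally in exactly one point. This contradiction proves the claim.

By the lifting criterion, $y\mapsto\det y(z_*)$ has a continuous square root $s$ on each component of $\mathcal C^\times$, and we may take $s(1)=1$. The quotient $s(\lambda y)/(\lambda s(y))$ takes values in $\{\pm1\}$ and is continuous in $\lambda\ne0$, so it equals $1$.

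The claim also shows that
\begin{equation}\label{eq:noidempotent}
 \text{$\mathcal C$ contains no idempotent $e$ with $e(z_*)$ of rank one,}
\end{equation}
since the loop $1-e+\exp(2\pi i\theta)e$ would have winding number $1$.

(b) Suppose that the $G$-invariant function $(\tr x)^2-4\det x$ has no zero on the simply connected space $\mathscr S$. Then it has a continuous logarithm $l$ there. For $g\in G$, the function $l\circ g-l$ is constant, and it is zero because $g^2=1$. So the eigenvalues $\lambda_\pm:=\frac12(\tr x\pm e^{l/2})$ are continuous and $G$-invariant. Then $(x-\lambda_-1)/(\lambda_+-\lambda_-)$ contradicts~\eqref{eq:noidempotent}.

(c) Suppose that $x\ne0$. On the dense open set where $x(z)\ne0$, the range of $x(z)$ is a point of $\PP^1$. It is given by the ratio of the entries of a column of $x$ that does not vanish identically. This meromorphic function extends to a holomorphic map $\X_R\setminus\mathscr Z\to\PP^1$, where the indeterminacy set $\mathscr Z$ is analytic of complex codimension at least $2$. The set $\mathscr Z$ is $G$-invariant, and the extension is equivariant by continuity.

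The group $\mathrm{SO}_3(\C)\times\mathrm{SO}_3(\C)$ acts transitively on $\X$ and commutes with $G$. Since $\dim_{\mathbb R}\mathscr M=3$ and $\mathscr Z$ has real codimension at least $4$, Sard's theorem gives an element $h$ near the identity with $h\mathscr M\subseteq\X_R\setminus\mathscr Z$. Assigning to $z\in\mathscr M$ the orthogonal projection onto the line attached to $hz$, we contradict~\eqref{eq:noidempotent}.
\end{proof}

\subsection{Omitted values}\label{subsec:omitted}

We use two classical theorems on zero-free holomorphic functions $\Phi_1,\dots,\Phi_4$ with $\sum_i\Phi_i=0$; see~\cite[Chapters~VII and~VIII]{Lang1987} or~\cite[Theorems~1.8 and~1.9]{Yamanoi2023}.

\emph{Borel's theorem} concerns entire functions, and holds for any number of terms. It says that the indices split into classes such that the functions in each class are proportional and have sum zero.

\emph{Cartan's theorem}~\cite{Cartan1928} concerns a sequence of such quadruples on a fixed disk. It says that along a subsequence one of two alternatives holds. Either there is $i$ such that all the ratios $\Phi_j/\Phi_i$ are locally uniformly bounded, or the indices split into two pairs $\{i,j\}$ and $\{k,l\}$ with $\Phi_j/\Phi_i\to-1$ and $\Phi_l/\Phi_k\to-1$. All limits of functions in this subsection are locally uniform.

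\begin{lemma}\label{lem:cartan}
Consider a sequence of quadruples $(\Phi_1,\dots,\Phi_4)$ of zero-free holomorphic functions with sum zero, defined on disks centered at $0$ whose radii tend to infinity. Along a subsequence, one of the following holds on $\C$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is $i$ such that every ratio $\Phi_j/\Phi_i$ converges to a constant.
\item The indices split into two pairs, and within each pair the ratio converges to $-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Cartan's theorem on the disks of radii $1,2,\dots$ and take a diagonal subsequence. The same alternative, with the same indices, occurs for infinitely many radii, and so holds on $\C$. The second alternative is~(ii). In the first, we may assume by Montel's theorem that the ratios $\Phi_j/\Phi_i$ converge to entire functions. By Hurwitz's theorem each limit is zero-free or identically zero. Apply Borel's theorem to the zero-free limits, which include the constant $1$. Every class has at least two members. So there is either one class, which gives~(i), or two classes of size two, which gives~(ii).
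\end{proof}

\begin{lemma}\label{lem:five}
For every $\eps>0$ there is $R>1$ with the following property. Let $Q(z;w)=1+\alpha(z)w+\beta(z)w^2$, where $\alpha$ and $\beta$ are holomorphic on $\X_R$ and have a common zero $z_0\in\mathscr S$. Put
\[
 K:=\{w\in\C:Q(z;w)\ne0\text{ for all }z\in\X_R\},\qquad
 \Sigma:=\{w\in\C:Q(z;w)=0\text{ for some }z\in\mathscr S\}.
\]
Suppose that the closed set $\Sigma$ is nonempty, and let $\rho(w):=\dist(w,\Sigma)$. Then among any five points of $K$ there are two, $w$ and $w'$, with $|w-w'|\le\eps\max\{\rho(w),\rho(w')\}$.
\end{lemma}

\begin{proof}
Suppose that this fails along a sequence $R\to\infty$. We suppress the sequence index and pass to subsequences freely. There are $w_1,\dots,w_5\in K$, points $z_i\in\mathscr S$ and roots $\zeta_i$ of $Q(z_i;\cdot)$ such that
\begin{equation}\label{eq:witness}
 |\zeta_i-w_i|=\rho(w_i)<|w_j-w_i|/\eps,\qquad i\ne j.
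\end{equation}

\emph{Step~1: reduction to one variable.}
Spherical coordinates give an entire map $\C^4\to\X$ that sends $[0,2\pi]^4$ onto $\mathscr S$. Compose it with a Lagrange interpolation polynomial of degree at most $5$ through preimages of $z_0,\dots,z_5$ in this cube. We obtain entire curves $\gamma:\C\to\X$ with $\gamma(i)=z_i$ for $0\le i\le5$, and these curves are bounded on compact sets uniformly along the sequence. Hence the functions
\[
 f_i(\xi):=Q(\gamma(\xi);w_i),\qquad 1\le i\le5,
\]
are holomorphic and zero-free on disks whose radii tend to infinity, and $f_i(0)=1$. Write $i\sim j$ if $f_j/f_i\to1$. This is an equivalence relation.

\emph{Step~2: an impossible configuration.}
For distinct $i$ and $j$, we use the coordinate $\omega:=(w-w_i)/(w_j-w_i)$ and write $\omega_k$ for its value at $w_k$. We claim that there is no subsequence with distinct indices $i,j,k$ such that
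\begin{equation}\label{eq:impossible}
 i\sim j,\qquad|\omega_k|\ge1,\qquad|\omega_k-1|\ge1,\qquad\frac{f_k/f_i-1}{\omega_k-1}\to0.
\end{equation}
Indeed, interpolation at $w_i,w_j,w_k$ gives
\[
 \frac{Q(\gamma(\xi);w)}{f_i}=1+\Bigl(\frac{f_j}{f_i}-1\Bigr)\frac{\omega(\omega_k-\omega)}{\omega_k-1}
 +\frac{f_k/f_i-1}{\omega_k-1}\cdot\frac{\omega(\omega-1)}{\omega_k}.
\]
Take $\xi=i$ and $w=\zeta_i$. The left side is zero. By~\eqref{eq:witness} we have $|\omega|<1/\eps$, so under~\eqref{eq:impossible} the right side would tend to $1$. This proves the claim.

In particular, three distinct indices cannot be equivalent along any subsequence. If they were, we could label them so that $w_i,w_j$ is the closest of the three pairs, and~\eqref{eq:impossible} would hold.

\emph{Step~3: four points.}
Take any four indices and put $\Phi_i:=f_i/\prod_{j\ne i}(w_i-w_j)$, with $j$ ranging over the other three. Since $Q$ has degree at most $2$ in $w$, the $\Phi_i$ have sum zero. If $\Phi_j/\Phi_i$ tends to a nonzero constant, then dividing it by its value at $0$ shows that $i\sim j$.

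Suppose that Lemma~\ref{lem:cartan}(i) holds. The four limits have sum zero, so $\Phi_j/\Phi_i$ has a nonzero limit for some $j\ne i$. By Step~2 the limits for the other two indices $k,l$ are zero. Label them so that $|\omega_k|\le|\omega_l|$. Then
\[
 \Bigl|\frac{\Phi_k}{\Phi_i}\Bigr|=\Bigl|\frac{f_k}{f_i}\Bigr|\,\frac{|\omega_l|}{|\omega_k-1|\,|\omega_k-\omega_l|}
 \ge\frac{|f_k/f_i|}{2|\omega_k-1|}.
\]
So the right side tends to zero. Evaluation at $0$ gives $\omega_k\to\infty$, and~\eqref{eq:impossible} follows, a contradiction. Hence Lemma~\ref{lem:cartan}(ii) holds, and the four indices split into two pairs of equivalent indices.

Applying this to $\{1,2,3,4\}$, we may assume that $1\sim2$ and $3\sim4$. Applying it next to $\{1,2,3,5\}$, we find that $5$ is equivalent to one of $1,2,3$. This produces three equivalent indices, contrary to Step~2.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:counter}}\label{subsec:counterproof}

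Let $R$ be given by Lemma~\ref{lem:five} for $\eps:=200^{-4}$, and put $\A:=\A_R$.

\begin{proof}[Proof of \textup{(a)}]
Each $x\in\A$ satisfies $x^2-(\tr x)x+(\det x)1=0$. The coefficients are central in $\A$ and in $\A^+$, so they become scalars in every $\J_j$. Hence $n_j\le2$.

The functions $u_i:=a_i\sigma_1$ and $v_k:=b_k\sigma_3$ belong to $\A$ and satisfy
\[
 \sum_iu_i^2=\sum_kv_k^2=1,\qquad u_i\circ v_k=0.
\]
No complex numbers satisfy these relations, so $\A^+$ has no character and $n_j\ne1$. A unital representation of odd dimension would be a linear spectrum-shrinking map, which Theorem~\ref{thm:main} now excludes.
\end{proof}

\begin{proof}[Proof of \textup{(b)}]
Evaluation at a point gives a map for $m=2$. By taking direct sums, it remains to treat $m=3$. For $x\in\A\setminus\C1$, put
\[
 \mathscr K(x):=\{[\alpha:\beta]\in\PP^1:\det(\alpha1-\beta x(z))\ne0\text{ for all }z\in\X_R\}.
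\]
This set contains $[1:0]$. By Lemma~\ref{lem:topology}(c), none of these determinants vanishes identically. Hurwitz's theorem therefore shows that the graph of $\mathscr K$ is closed in $(\A\setminus\C1)\times\PP^1$. For $[\alpha:\beta]\in\mathscr K(x)$, the restriction of $\alpha1-\beta x$ to $\mathscr M$ lies in $\mathcal C^\times$, so we may apply $s$ to it. Call a cubic form $P(\alpha,\beta)$ \emph{adapted} to $x$ if
\begin{equation}\label{eq:adapted}
 \re\frac{P(\alpha,\beta)}{s(\alpha1-\beta x)^3}>0,\qquad[\alpha:\beta]\in\mathscr K(x).
\end{equation}
The quotient is well defined by the homogeneity of $s$. Steps~1 and~2 produce an adapted form for a fixed $x\in\A\setminus\C1$.

\emph{Step~1: four clusters.}
By Lemma~\ref{lem:topology}(b), $x(z_0)$ has a double eigenvalue $\lambda$ for some $z_0\in\mathscr S$. Then $[\lambda:1]\notin\mathscr K(x)$, and we parametrize the other points of $\PP^1$ as $[1+\lambda w:w]$, $w\in\C$. The function
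\[
 Q(z;w):=\det\bigl(1-w(x(z)-\lambda1)\bigr)
\]
satisfies $Q(z_0;\cdot)=1$. Define $K$ and $\Sigma$ as in Lemma~\ref{lem:five}, so that $K$ corresponds to $\mathscr K(x)$. The function $g(w):=s(1-w(x-\lambda1))$ is continuous on $\C\setminus\Sigma$, with $g(0)=1$ and $g(w)^2=Q(z_*;w)$. After homogenizing, it is enough to find $P\in\C[w]$ of degree at most $3$ with $\re(P/g^3)>0$ on $K$. If $\Sigma$ is empty, then $g=1$ and $P=1$ works. So assume that $\Sigma\ne\emptyset$.

Call a subset of $K$ \emph{$\delta$-separated} if $|w-w'|>\delta\max\{\rho(w),\rho(w')\}$ for all its distinct points $w,w'$. For $0\le k\le4$, put $\delta_k:=200^{k-4}$ and let $\nu_k$ be the largest size of a $\delta_k$-separated set. By Lemma~\ref{lem:five},
\[
 4\ge\nu_0\ge\nu_1\ge\dots\ge\nu_4\ge1,
\]
so $\nu_k=\nu_{k+1}=:n$ for some $k\le3$. Choose a $\delta_{k+1}$-separated set $\{c_1,\dots,c_n\}$ and put $r_j:=2\delta_k\rho(c_j)>0$. This set is also a maximal $\delta_k$-separated set. Since $\rho$ is $1$-Lipschitz, every $w\in K$ satisfies $|w-c_j|\le\delta_k(\rho(c_j)+|w-c_j|)$ for some $j$. Hence
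\begin{equation}\label{eq:clusters}
 K\subseteq\bigcup_{j=1}^n\{w:|w-c_j|\le r_j\},\qquad\rho(c_j)\ge100r_j,\qquad|c_i-c_j|\ge100\max\{r_i,r_j\}\quad(i\ne j).
\end{equation}

\emph{Step~2: an adapted form.}
Choose $\eta_j\in\C$ with $|\eta_j|=1$ such that $\eta_jg(c_j)^{-3}\prod_{i\ne j}(c_j-c_i)>0$, and put
\[
 P(w):=\sum_{j=1}^nr_j\eta_j\prod_{i\ne j}(w-c_i).
\]
Then $\deg P\le n-1\le3$. On the disk $|w-c_j|\le r_j$ we have
\[
 \frac{P(w)}{g(w)^3}=\frac{r_j\eta_j\prod_{i\ne j}(w-c_i)}{g(w)^3}
 \Bigl(1+\sum_{i\ne j}\frac{r_i\eta_i(w-c_j)}{r_j\eta_j(w-c_i)}\Bigr).
\]
By~\eqref{eq:clusters}, each term of the last sum has modulus at most $r_i/|w-c_i|\le1/99$. As $w$ moves from $c_j$ within the disk, the argument of each factor $w-c_i$, $i\ne j$, changes by at most $\arcsin(1/100)$. The same bound holds for $g$, since $g^2$ is a constant times at most two factors $w-\zeta$ with $\zeta\in\Sigma$. Therefore
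\[
 |\arg(P/g^3)|\le6\arcsin(1/100)+\arcsin(3/99)<\pi/2
\]
on the disk, and $P/g^3$ has no zeros there. Thus $x$ has an adapted form.

\emph{Step~3: gluing.}
The graph of $\mathscr K$ is closed, $\PP^1$ is compact and $s$ is continuous. So a form adapted to $x$ is adapted to all elements near $x$. Moreover, the forms adapted to a given element make up a convex set. A partition of unity on the metric space $\A\setminus\C1$ therefore gives a continuous family $x\mapsto P_x$ of adapted forms. By~\eqref{eq:adapted}, $P_x(1,0)\ne0$, so
\[
 F(x;t):=P_x(t,1)/P_x(1,0)
\]
defines a continuous map $\A\setminus\C1\to\Pol_3$. If $F(x;u)=0$, then $[u:1]\notin\mathscr K(x)$ by~\eqref{eq:adapted}. Thus $u$ is an eigenvalue of some $x(z)$, and so $u\in\spc_\A(x)$.

Finally, put $F(\lambda1;t):=(t-\lambda)^3$. The roots of $F(x)$ lie within $\|x-\lambda1\|$ of $\lambda$, so $F$ is continuous on all of $\A$. Sending $x$ to the companion matrix of $F(x)$ gives a continuous spectrum-shrinking map $\A\to M_3(\C)$.
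\end{proof}

\section{Consequences and examples}\label{sec:consequences}

\subsection{Spectrum preservation and spectral selectors}

For spectrum-preserving maps, no extra hypothesis on a Banach source is needed.

\begin{corollary}\label{cor:preserving}
Let $\A$ be any Jordan-admissible Banach algebra. Every continuous spectrum-preserving map $\A\to\B$ satisfies~\eqref{eq:product} and the conditions of Theorem~\ref{thm:main}\textup{(c)}. Such a map exists if and only if the case in Theorem~\ref{thm:main}\textup{(a)} does not occur and some solution of~\eqref{eq:diophantine} meets these conditions.
\end{corollary}

\begin{proof}
If a spectrum-preserving map exists, all spectra in $\A$ are finite. So~(B) holds, and Theorem~\ref{thm:main} applies. The converse follows from the polynomial realization.
\end{proof}

\begin{corollary}\label{cor:selectors}
Let $f:\A\to\C$ be admissible, with $f(x)\in\spc(x)$ for all $x\in\A$. Then $f$ is linear, and $f(x\circ y)=f(x)f(y)$ for all $x,y\in\A$.
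\end{corollary}

\begin{proof}
By Proposition~\ref{prop:multiplicities}, $t-f(x)=P_j(x;t)$ for one fixed $j$ with $n_j=1$. Thus $f$ is the restriction to $\A$ of $\pi_j:\A^\sharp\to\C$.
\end{proof}

\subsection{Associative Banach algebras}

\begin{corollary}\label{cor:representations}
Let $\A$ be a unital associative Banach algebra, and let $\phi:\A\to M_m(\C)$ satisfy~\textup{(B)} or~\textup{(C)}. Then $\phi$ is spectrum-shrinking if and only if there is a unital homomorphism $\pi:\A\to M_m(\C)$ such that
\[
 \det(tI_m-\phi(x))=\det(tI_m-\pi(x)),\qquad x\in\A.
\]
\end{corollary}

\begin{proof}
Sufficiency is clear. For necessity, fix $j\in I$ and let $\tau(x)$ be the sum of the roots of $P_j(x;\cdot)$. This is an associative spectral trace on $\A^+$. Its radical is a proper ideal containing $\M_j$, and so equals $\M_j$. Since $|\tau(e^{zx}ye^{-zx})|\le n_jr(y)$, Liouville's theorem gives $\tau(xy)=\tau(yx)$. Hence $\M_j=\{x:\tau(x\A)=\{0\}\}$ is a two-sided ideal of $\A$.

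The unital associative algebra $\A/\M_j$ is simple. By~\eqref{eq:primitive} it has an idempotent whose corner is one-dimensional, so it is a full matrix algebra, necessarily $M_{n_j}(\C)$. Thus $\pi_j$ is a representation with characteristic polynomial $P_j$. In view of~\eqref{eq:product}, we may take for $\pi$ the direct sum of the $\pi_j$ with multiplicities $\ell_j^1$.
\end{proof}

\subsection{Examples}

\begin{example}
Let $\A$ be a spin factor of infinite dimension. It is simple and algebraic, and it has no nonzero finite-dimensional quotient. By Theorem~\ref{thm:main}, it admits a spectrum-shrinking map into $M_m(\C)$ that is continuous on lines exactly when $m$ is even. So infinite-dimensional quotients cannot be left out of the list of source factors.
\end{example}

\begin{example}\label{ex:interval}
On $C[0,1]$, the function $f(x):=x(\min\{1,\|x\|\})$ is continuous and satisfies $f(x)\in\spc(x)$. It is not linear, since it sends the coordinate function to $1$ and half of that function to $1/4$. Thus~\eqref{eq:product} can fail for continuous maps even on a commutative $C^*$-algebra.
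\end{example}

\begin{example}
The Weyl algebra is neither algebraic nor a Banach algebra. Its only invertible elements are the nonzero scalars, so the usual spectrum of every nonscalar element is $\C$. Hence every linear functional $f$ with $f(1)=1$ is spectrum-shrinking, although the algebra has no character. Some hypothesis on the source is therefore needed even for linear maps.
\end{example}

\begin{remark}
Theorem~\ref{thm:counter} refutes the existence criterion for Banach algebras, but it does not give a replacement that is valid for all of them. We do not know whether the criterion holds for all $C^*$-algebras. Nor do we know whether it holds for all Banach algebras when $m=1$, that is, whether a continuous map $f:\A\to\C$ with $f(x)\in\spc(x)$ for all $x$ forces a unital Banach algebra $\A$ to have a character.
\end{remark}

\end{document}
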